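\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\A{\mathbb{A}}
\newcommand\D{\mathcal{D}}
\newcommand\OO{\mathcal{O}}
\newcommand\ZZ{\mathrm{Z}}
\newcommand\Zhat{\widehat{\Z}}
\newcommand\Poly{\mathrm{Poly}}
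\newcommand\tor{\mathrm{tor}}
\newcommand\disc{\operatorname{disc}}
\newcommand\id{\operatorname{id}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Host--Kra factors as double coset systems]{The structure of arbitrary Host--Kra factors, and the abelian groups for which they are double coset systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a countable abelian group whose torsion subgroup has bounded exponent. We prove that every ergodic $\Gamma$-system of order $k$ is isomorphic to a system of translations on a double coset space $K\backslash G/\Lambda$, where $G$ is a $k$-step nilpotent Polish group. The case $\Gamma=\Z^\omega$ describes the Host--Kra factors of all countable abelian groups, and removes the hypothesis of total disconnectedness from the double coset theorem of Jamneshan, Shalom, and Tao. The result is sharp in two ways. If the torsion subgroup of $\Gamma$ has unbounded exponent, then some ergodic $\Gamma$-system of order $2$ has no such representation unless $\Gamma$ is enlarged. Also, there is an ergodic $\Z^\omega$-system of order $3$ that is not an inverse limit of translational systems on nilpotent groups, which answers a question of the same authors.
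\end{abstract}

\maketitle

\section{Introduction}

\subsection{Host--Kra factors and nilpotent groups}

This paper determines the countable abelian groups whose Host--Kra factors can always be described by a single nilpotent group. We use the terminology of \cite{jst}, which we recall briefly here. The background that the proofs require is collected in Appendices \ref{app-nil} and \ref{app-hk}.

The letter $\Gamma$ always stands for a countable discrete abelian group, and $\Gamma_\tor$ for its torsion subgroup. A \emph{$\Gamma$-system} $X=(X,\mu,T)$ is a standard probability space with a measure-preserving action of $\Gamma$. Its Host--Kra factors are written $\ZZ^k(X)$, and an ergodic system is \emph{of order $k$} if $X=\ZZ^k(X)$. A surjection from $\Z^\omega=\bigoplus_{n\geq1}\Z$ onto $\Gamma$ turns a $\Gamma$-system into a $\Z^\omega$-system with the same Host--Kra factors. If the latter is a factor of a $\Z^\omega$-system $Y$, the former is called a \emph{generalized factor} of $Y$. We write $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. All compact spaces are metrizable.

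\begin{definition}[Translational and double coset systems]\label{def-systems}
Let $G$ be a Polish group, let $\Lambda$ be a closed subgroup such that $G/\Lambda$ is compact and carries a $G$-invariant probability measure, and let $\phi\colon\Gamma\to G$ be a homomorphism.
\begin{itemize}
\item The space $G/\Lambda$ with the action $T^\gamma g\Lambda=\phi(\gamma)g\Lambda$ is a \emph{translational $\Gamma$-system}.
\item If $K$ is a closed subgroup of $G$ normalized by $\phi(\Gamma)$, and the quotient space $K\backslash G/\Lambda$ is metrizable, then the factor $K\backslash G/\Lambda$ of $G/\Lambda$ is a \emph{double coset $\Gamma$-system}.
\end{itemize}
These systems have \emph{degree $k$} if $G$ is nilpotent of class at most $k$, and \emph{finite degree} if $G$ is nilpotent.
\end{definition}

Ergodic systems of either kind and of degree $k$ have order $k$. The central problem of the theory, as formulated in \cite[\S1.1]{jst}, is to prove a converse. Jamneshan, Shalom, and Tao did so for \emph{totally disconnected} systems, that is, those for which the compact groups in the extensions $\ZZ^i(X)\to\ZZ^{i-1}(X)$ are all totally disconnected.

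\begin{theorem}[Totally disconnected systems, \cite{jst}]\label{thm-jst}
If $\Gamma$ is torsion-free and $X$ is a totally disconnected ergodic $\Gamma$-system of order $k$, then $X$ is a factor of an ergodic translational system of degree $k$ (indeed, of a Weyl system), and $X$ is isomorphic to a double coset system of degree $k$.
\end{theorem}

The other results closest to ours are the following.
\begin{itemize}
\item For $\Gamma=\Z$, systems of order $k$ are inverse limits of $k$-step nilsystems \cite{hk,ziegler}. The same holds for finitely generated $\Gamma$; see \cite{cs}. Rudolph \cite{rudolph} found a $\Z$-system of order $2$ that is not a translational system of degree $2$.
\item For $k=2$ and arbitrary $\Gamma$, Shalom \cite{shalom} constructed translational generalized extensions and a double coset representation (see Remark \ref{rem-shalom}). Systems of order $2$ are also inverse limits of translational systems of degree $2$ \cite{jst-cl}.
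\item For $\Gamma$ of bounded exponent, every system of order $k$ has a translational extension of degree $k$ \cite{jst-towers}; see \cite{btz,cgss-p,cgss-fp} for earlier work on $\F_p^\omega$. For direct sums of groups of prime order, systems of order $k$ are factors of inverse limits of nilpotent homogeneous spaces \cite{shalom-primes}.
\item Candela, Gonz\'alez-S\'anchez, and Szegedy represented compact nilspaces, without a group action, as double coset spaces \cite{cgss-free}. They also showed that minimal $\Z^\omega$-systems of order $k$ are factors of inverse limits of polynomial orbit systems \cite{cgss-via}. Ackelsberg, Jamneshan, and Shalom \cite{ajs} embedded polynomial orbit systems in translational systems as orbit closures. They left open whether a $\Z^\omega$-system of order $k$ is even a factor of an inverse limit of translational systems of degree $k$.
\end{itemize}
The inverse theorem for the Gowers norms deduced in \cite{jst} has since been strengthened in \cite{jst-towers}, and an inverse theorem for all finite abelian groups is proved in \cite{cgss-jt}. Our concern is the ergodic structure theorem, and we do not use these results.

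\subsection{Positive results}

Our main theorem removes total disconnectedness from Theorem \ref{thm-jst}, apart from the mention of Weyl systems, which Heisenberg nilsystems rule out. It also weakens the hypothesis on $\Gamma$ to one that turns out to be necessary.

\begin{theorem}[Structure theorem]\label{thm-main}
Suppose that $\Gamma_\tor$ has bounded exponent, and let $k\geq1$. Then every ergodic $\Gamma$-system of order $k$ is isomorphic to a double coset $\Gamma$-system $K\backslash G/\Lambda$, where $G$ is a Polish group with a filtration of degree $k$, and the translational system $G/\Lambda$ is ergodic and of order $k$.
\end{theorem}

This covers torsion-free groups and groups of bounded exponent. Taking $\Gamma=\Z^\omega$ gives a statement with no hypothesis on the group.

\begin{corollary}[Arbitrary groups]\label{cor-all}
Let $\Gamma$ be any countable abelian group and $X$ an ergodic $\Gamma$-system of order $k$. Then $X$ is a generalized factor of an ergodic translational $\Z^\omega$-system of degree $k$. As a $\Z^\omega$-system, $X$ is isomorphic to a double coset system of degree $k$.
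\end{corollary}

The proof starts from the theorem of Candela and Szegedy \cite{cs} that a system of order $k$ has a \emph{model}: a compact $k$-step nilspace on which $\Gamma$ acts by translations (Definition \ref{def-model}). The translation group $\Theta(Y)$ of such a nilspace $Y$ is Polish and $k$-step nilpotent, but it need not be transitive. We call a model \emph{sated} if all of its finite covers, in a sense adapted to the torsion of $\Gamma$, have sections (Definition \ref{def-sated}). No action of $\Gamma$ on the covers is involved in this definition. Theorem \ref{thm-main} follows from the next two results, in which $\Gamma_\tor$ has bounded exponent.

\begin{theorem}[Sated extension]\label{thm-sated}
Every model of order $k$ has an extension that is a sated model of order $k$.
\end{theorem}

\begin{theorem}[From satedness to transitivity]\label{thm-trans}
Let $\pi\colon Y\to X$ be an extension of models of order $k$, with $Y$ sated. Then the group $\{\alpha\in\Theta(Y):\pi\circ\alpha=\pi\}$ acts transitively on every fiber of $\pi$.
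\end{theorem}

The use of extensions to simplify characteristic factors, and the word ``sated'', come from Austin \cite{austin}. Our sated models take the place of the divisible systems of \cite{shalom,jst}. To prove Theorem \ref{thm-trans} one must lift translations through infinitely many extensions. The known method \cite{hk,acs,gmv2} lifts a neighborhood of the identity at each step, and these neighborhoods may shrink to a point. We lift whole families instead, parametrized by $[0,1]$ or by the profinite integers $\Zhat$. For the second kind of family, Lagrange interpolation reduces the problem to a finite cover.

\subsection{Counterexamples and an open question}

The hypothesis of Theorem \ref{thm-main} cannot be dropped for any group.

\begin{theorem}[Unbounded torsion]\label{thm-unbounded}
Suppose that $\Gamma_\tor$ has unbounded exponent. Then there is an ergodic $\Gamma$-system of order $2$ that is not a factor of any ergodic double coset $\Gamma$-system of finite degree.
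\end{theorem}

Together with Theorem \ref{thm-main}, this gives a classification.

\begin{corollary}[Classification]\label{cor-class}
For a countable abelian group $\Gamma$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Gamma_\tor$ has bounded exponent.
\item[(ii)] For all $k$, every ergodic $\Gamma$-system of order $k$ is isomorphic to a double coset $\Gamma$-system of degree $k$.
\item[(iii)] For all $k$, every ergodic $\Gamma$-system of order $k$ is a factor of an ergodic translational $\Gamma$-system of degree $k$.
\item[(iv)] Every ergodic $\Gamma$-system of order $2$ is a factor of an ergodic double coset $\Gamma$-system of finite degree.
\end{itemize}
\end{corollary}

\begin{remark}\label{rem-shalom}
The double coset theorem for $k=2$ is stated in \cite[Theorem 1.21]{shalom} for arbitrary $\Gamma$, with $\phi$ defined on $\Gamma$ itself. By Theorem \ref{thm-unbounded}, that statement cannot hold literally when $\Gamma_\tor$ has unbounded exponent. It has to be read with $\phi$ defined on an extension of $\Gamma$, as in \cite[Theorem 1.18]{shalom} and Corollary \ref{cor-all}.
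\end{remark}

The first question in \cite[\S1.4]{jst} asks whether some ergodic $\Z^\omega$-system of order $k$ fails to be an inverse limit of translational systems of degree $k$. There is no such system for $k\leq2$ \cite{jst-cl}. We show that there is one for every $k\geq3$, so the direct analogue of the Host--Kra theorem is false.

\begin{theorem}[Inverse limits do not suffice]\label{thm-limit}
Let $\Gamma=\Z^\omega\oplus\bigoplus_{p\text{ prime}}\Z/p\Z$. There is an ergodic $\Gamma$-system $X$ of order $3$ with the following properties.
\begin{itemize}
\item[(i)] $X$ is not a factor of an inverse limit of ergodic double coset $\Gamma$-systems of finite degree.
\item[(ii)] As a $\Z^\omega$-system, $X$ is not isomorphic to an inverse limit of translational systems of finite degree.
\end{itemize}
\end{theorem}

The same system answers a question from \cite{ajs} about orbit closures; see Remark \ref{rem-ajs}. All of our examples build on the phenomenon discovered by Rudolph \cite{rudolph}, that a translation may lift to every term of an inverse system without lifting to the limit.

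We do not address the remaining questions of \cite{jst} on $\F_p^\omega$-systems. The following also remains open to us; for $k=2$ see \cite{shalom}.

\begin{question}
If $\Gamma$ is torsion-free, can the group $K$ in Theorem \ref{thm-main} be chosen compact?
\end{question}

\section{Configuration spaces, and lifting through bundles}\label{sec-config}

In Sections \ref{sec-config}--\ref{sec-coset} we fix $k\geq1$ and an integer $m\geq1$ with $m\Gamma_\tor=0$. All models have order $k$. When $\Gamma$ has torsion, a nilspace morphism defined on $\Gamma$ need not lift through an extension. We therefore keep track of configurations slightly more general than cubes. A reader interested only in Corollary \ref{cor-all} may take $m=1$, in which case the shapes below are cubes and the admissible maps are morphisms.

\begin{definition}[Configuration spaces and bundles]\label{def-config}\
\begin{itemize}
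\item[(i)] A \emph{shape} is a subset $\Sigma=B\times\{0,1\}^r$ of $B\times\Z^r$, where $r\geq0$ and $B$ is a finite abelian group with $mB=0$. A map from $\Sigma$ into an abelian group is \emph{affine} if it is the restriction of a homomorphism plus a constant.
\item[(ii)] A \emph{configuration space} is a set $W$ with a subset $W[\Sigma]\subset W^\Sigma$ for each shape. These subsets must contain the constants and be stable under precomposition with affine maps between shapes. A map $W\to W'$ is \emph{admissible} if it sends $W[\Sigma]$ into $W'[\Sigma]$ for all $\Sigma$. Products are defined coordinatewise. We call $W$ \emph{compact} if it is a compact space and each $W[\Sigma]$ is closed.
\item[(iii)] Let $p\colon E\to W$ be a continuous admissible map between compact configuration spaces, whose fibers are the orbits of a free continuous action of a compact abelian group $A$. We call $p$ a \emph{bundle} if each map $E[\Sigma]\to W[\Sigma]$ is onto and its fibers are the orbits of a subgroup $S[\Sigma]$ of $A^\Sigma$.
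\end{itemize}
\end{definition}

The action of $A$ is written additively, so two points in one fiber have a difference in $A$. Taking differences shows that the groups $S[\Sigma]$ are stable under affine precomposition.

We use two kinds of configuration space. If $\Delta$ is one of $\Gamma$, $\Z$, a shape, or another subset of a discrete abelian group, then $\Delta[\Sigma]$ is the set of affine maps $\Sigma\to\Delta$. If $W$ is a compact space with a continuous action of $\Gamma$, then
\begin{equation}\label{eq-dyn}
W[\Sigma]\coloneqq\overline{\{(T^{\theta(x)}w)_{x\in\Sigma}:\theta\in\Gamma[\Sigma],\ w\in W\}}.
\end{equation}
Orbit maps $\gamma\mapsto T^\gamma w$ are then admissible, and a continuous equivariant surjection $W'\to W$ maps $W'[\Sigma]$ onto $W[\Sigma]$.

An extension of models $\pi\colon Y\to X$ factors as a tower
\begin{equation}\label{eq-tower}
Y=Y^{(k)}\to Y^{(k-1)}\to\dots\to Y^{(0)}=X
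\end{equation}
of compact $k$-step nilspaces, in which $Y^{(d)}\to Y^{(d-1)}$ is an extension of degree $d$ by a compact abelian group $V_d$ whose action commutes with $\Gamma$ (see Appendix \ref{app-nil}). We call the quotients $W=Y^{(d)}/A_1$ by closed subgroups $A_1\leq V_d$ the \emph{intermediate factors}, and write $\pi_W\colon Y\to W$ for the projection.

\begin{lemma}[Intermediate factors form bundles]\label{lem-bundle}
Let $A_1\leq A_2\leq V_d$ be closed subgroups, and put $W'=Y^{(d)}/A_1$, $W=Y^{(d)}/A_2$, and $A=A_2/A_1$. Then $W'\to W$ is a bundle with group $A$. Moreover $W[\{0,1\}^r]=C^r(W)$ and $S[\{0,1\}^r]=C^r(\D^d(A))$ for all $r$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-models}, $Y$ is minimal and distal, and hence so is $W'$. The group $\Gamma[\Sigma]$ acts distally on $(W')^\Sigma$, and $W'[\Sigma]$ is the orbit closure of any constant. It is therefore a minimal set. If $f$ and $f+h$ lie in $W'[\Sigma]$ with $h\in A^\Sigma$, then the minimal sets $W'[\Sigma]$ and $W'[\Sigma]+h$ meet, so they coincide. We may thus take $S[\Sigma]$ to be the stabilizer of $W'[\Sigma]$ in $A^\Sigma$.

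Lemma \ref{lem-models} also gives $Y[\{0,1\}^r]=C^r(Y)$. Taking images gives the same identity for $W$ and $W'$, and the formula for $S[\{0,1\}^r]$ follows from the definition of an extension of degree $d$.
\end{proof}

The next lemma adapts the lifting property of nilspace fibrations \cite[Corollary A.7]{cgss-p} to our setting.

\begin{lemma}[Lifting through a bundle]\label{lem-lift}
Let $E\to W$ be a bundle. Let $\Delta=B\times I_1\times\dots\times I_s$, where $B$ is finite abelian with $mB=0$ and the $I_j$ are finite or infinite intervals in $\Z$. Then every admissible map $f\colon\Delta\to W$ has an admissible lift $\Delta\to E$.
\end{lemma}

\begin{proof}
By compactness we may assume $I_j=\{0,\dots,L_j\}$. Put $L=\sum_jL_j$ and $\Sigma=B\times\{0,1\}^L$. Let $\sigma\colon\{0,1\}^L\to\prod_jI_j$ add up the coordinates in consecutive blocks of lengths $L_1,\dots,L_s$. An affine map from a shape $B'\times\{0,1\}^r$ to $I_j$ ignores the $B'$ coordinate, and is a sum of $L_j$ terms of the form $0$, $1$, $\omega_i$, or $1-\omega_i$. So every affine map from a shape to $\Delta$ factors affinely through $\id\times\sigma\colon\Sigma\to\Delta$. It therefore suffices to find a lift $c\in E[\Sigma]$ of $f\circ(\id\times\sigma)$ which, viewed as a function $\{0,1\}^L\to E^B$, is constant on the fibers of $\sigma$.

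Start with any lift $c$. Suppose that $c$ is constant on $\sigma^{-1}(j)$ for all $j$ in a downward closed set $J\subset\prod_jI_j$, initially empty. Let $n$ be a minimal element outside $J$, and fix $v_0\in\sigma^{-1}(n)$. For each $v\in\sigma^{-1}(n)$ choose a permutation $\tau_v$ of the coordinates with $\sigma\circ\tau_v=\sigma$ and $\tau_v(v)=v_0$, and set
$$h_v(u)\coloneqq(c\circ\tau_v-c)(u\wedge v),$$
where $\wedge$ is the coordinatewise minimum. Since $c\circ\tau_v$ is another lift and $u\mapsto u\wedge v$ is affine, $h_v\in S[\Sigma]$. If $u\not\geq v$, then $\sigma(u\wedge v)\in J$ and so $h_v(u)=0$. The only $u\geq v$ with $\sigma(u)\in J\cup\{n\}$ is $v$, and $h_v(v)=c(v_0)-c(v)$. Hence the lift $c+\sum_vh_v$ equals $c$ on $\sigma^{-1}(J)$ and equals $c(v_0)$ on $\sigma^{-1}(n)$. We add $n$ to $J$ and repeat.
\end{proof}

\section{Obtaining satedness by extension}\label{sec-sated}

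This section is devoted to Theorem \ref{thm-sated}.

\begin{definition}[Finite covers and sated models]\label{def-sated}
A \emph{finite cover} of a model $Y$ is a bundle $p\colon E\to Y$ with finite group, such that every element of $E[\{0,1\}^{k+1}]$ is determined by its values at the non-zero vertices. The model $Y$ is \emph{sated} if every finite cover of $Y$ has a continuous admissible section.
\end{definition}

\begin{example}
Let $m=1$, and let $P\colon Y\to\D^d(\T)$ be a continuous morphism with $d\leq k$. For $n\geq1$, the set $\{(y,t):nt=P(y)\}$ with the cubes induced from $Y\times\D^d(\T)$ is a finite cover. An admissible section is an $n$-th root of $P$ of degree $d$. Thus satedness strengthens the $k$-divisibility used in \cite{jst}.
\end{example}

We first show that each finite cover acquires a section over some extension. The extension is a space of sequences under the shift, a device also used in \cite[\S14.2]{hk-book} and \cite{cgss-via,cgss-jt}.

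\begin{lemma}[Splitting one cover]\label{lem-one}
Let $p\colon E\to Y$ be a finite cover. There are an extension of models $\pi\colon Y'\to Y$ and a continuous admissible map $s\colon Y'\to E$ with $p\circ s=\pi$.
\end{lemma}

\begin{proof}
Let $\Omega\subset Y\times E^\Gamma$ be the compact set of pairs $(y,w)$ such that $w\colon\Gamma\to E$ is an admissible lift of $\gamma\mapsto T^\gamma y$. Every finitely generated subgroup of $\Gamma$ has the form $B\times\Z^s$ with $B$ finite and $mB=0$. By Lemma \ref{lem-lift} and compactness, $\Omega$ projects onto $Y$.

Let $\Gamma$ act by $T^\gamma(y,w)=(T^\gamma y,w(\gamma+\cdot))$. Since $\Gamma$ is amenable, some invariant probability measure on $\Omega$ projects to the measure of $Y$. Let $\nu$ be an extreme point of the set of such measures. It is ergodic because $Y$ is.

Put $s(y,w)=w(0)$. For $\theta\in\Gamma[\Sigma]$ we have
\begin{equation}\label{eq-s}
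\big(s(T^{\theta(x)}(y,w))\big)_{x\in\Sigma}=w\circ\theta\in E[\Sigma].
\end{equation}
So $s$ maps $\Omega[\{0,1\}^{k+1}]$, which supports the Host--Kra measure $\nu^{[k+1]}$, into $E[\{0,1\}^{k+1}]$. By Lemma \ref{lem-cont}(i), $s$ is measurable with respect to $\ZZ^k(\Omega)$. The shifts of $s$ separate points, so $(\Omega,\nu)$ has order $k$.

Let $Y'$ be a model for $(\Omega,\nu)$. By Lemmas \ref{lem-cont}(ii) and \ref{lem-models}, $s$ has a continuous version on $Y'$, and the factor map to $Y$ has a version $\pi$ that is an extension of models. The identity $p\circ s=\pi$ and the inclusion in \eqref{eq-s} hold almost everywhere on $Y'$. They hold everywhere because the measure has full support. Thus $s$ is admissible.
\end{proof}

To treat all covers in countably many steps, we need to test admissibility on one shape.

\begin{lemma}[One shape suffices]\label{lem-shape}
There is a shape $\Sigma_0$, depending only on $k$ and $m$, with the following property. If $s$ is a section of a finite cover $E\to Y$ and $s\circ f\in E[\Sigma_0]$ for all $f\in Y[\Sigma_0]$, then $s$ is admissible.
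\end{lemma}

\begin{proof}
Every shape is a product of \emph{coordinates}, each of which is $\{0,1\}$ or $\Z/n\Z$ with $n\mid m$. Let $\Sigma_0$ have $k+1$ coordinates of each of these finitely many kinds. Call a shape \emph{small} if it has at most $k+1$ coordinates. A small shape $\Sigma'$ is an affine retract of $\Sigma_0$, so $s$ maps $Y[\Sigma']$ into $E[\Sigma']$.

Every $g\in S[\{0,1\}^{k+1}]$ has alternating sum zero. Indeed, writing $\vee$ for the coordinatewise maximum, the function $\omega\mapsto\sum_\eta(-1)^{|\eta|}g(\omega\vee\eta)$ lies in $S[\{0,1\}^{k+1}]$ and vanishes for $\omega\neq0$. By the definition of a finite cover it also vanishes at $0$.

Now let $\Sigma$ have $t$ coordinates, let $f\in Y[\Sigma]$, choose a lift $\tilde f\in E[\Sigma]$, and put $h=s\circ f-\tilde f$. Then $h\circ\lambda\in S[\Sigma']$ whenever $\Sigma'$ is small and $\lambda\colon\Sigma'\to\Sigma$ is affine. For $x\in\Sigma$ and $J\subset\{1,\dots,t\}$, let $x_J$ be obtained from $x$ by setting the coordinates outside $J$ to zero. For fixed $x$, the map $J\mapsto x_J$ is an affine map $\{0,1\}^t\to\Sigma$. So $J\mapsto h(x_J)$ has alternating sum zero on each $(k+1)$-dimensional face, and M\"obius inversion gives
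$$h(x)=\sum_{|I|\leq k}\ \sum_{J\subset I}(-1)^{|I\setminus J|}h(x_J).$$
For $|J|\leq k$, the map $x\mapsto x_J$ factors through a small shape, so $x\mapsto h(x_J)$ lies in $S[\Sigma]$. Hence $h\in S[\Sigma]$, that is, $s\circ f\in E[\Sigma]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sated}]
Define a \emph{problem} on a model $Y$ to be an open set $O\subset(Y\times\ell^2)^{\Sigma_0}$. A \emph{solution} on an extension $\pi\colon Y'\to Y$ is a continuous map $u\colon Y'\to\ell^2$ such that $(\pi,u)\circ f\in O$ for all $f\in Y'[\Sigma_0]$. Solutions pull back to further extensions. For each model that we construct, fix a countable base of the topology of $(Y\times\ell^2)^{\Sigma_0}$, and call the finite unions of its members \emph{basic} problems.

Starting from the given model $Y_0$, we build extensions $Y_0\leftarrow Y_1\leftarrow\cdots$. At stage $l$ we consider one basic problem on some $Y_n$ with $n\leq l$. If it has a solution on an extension of $Y_l$, we let $Y_{l+1}$ be such an extension. Otherwise $Y_{l+1}=Y_l$. By a diagonal enumeration, every basic problem on every $Y_n$ is considered at some stage. The inverse limit $Y$ is a model extending $Y_0$, by Lemma \ref{lem-models}.

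We claim that a problem $O$ on $Y$ that has a solution $u$ on an extension $Y'$ has a solution on $Y$ itself. The set $\{(\pi,u)\circ f:f\in Y'[\Sigma_0]\}$ is a compact subset of $O$. Hence there is a basic problem on some $Y_n$ whose preimage contains this set and is contained in $O$. That basic problem has a solution on $Y'$, which extends every $Y_l$. So it was solved on some $Y_{l+1}$, and the pullback of that solution to $Y$ solves $O$.

Let $p\colon E\to Y$ be a finite cover. Embed $E$ in $\ell^2$, and choose $\delta>0$ so that distinct points in one fiber are at distance at least $3\delta$. Let $O$ consist of the pairs $(f,g)\in Y^{\Sigma_0}\times(\ell^2)^{\Sigma_0}$ such that either $f\notin Y[\Sigma_0]$, or some lift $\tilde f\in E[\Sigma_0]$ of $f$ satisfies $\max_x\|g(x)-\tilde f(x)\|<\delta$. This set is open, since $E[\Sigma_0]\to Y[\Sigma_0]$ is the quotient by a finite group and hence an open map. By Lemma \ref{lem-one} and the claim, $O$ has a solution $u$ on $Y$.

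Taking $f$ constant, we see that each fiber $p^{-1}(y)$ has exactly one point $s(y)$ with $\|s(y)-u(y)\|\leq\delta$. The section $s$ has closed graph, so it is continuous. For $f\in Y[\Sigma_0]$, the lift $\tilde f$ in the definition of $O$ must be $s\circ f$. By Lemma \ref{lem-shape}, $s$ is admissible.
\end{proof}

\section{From satedness to transitivity}\label{sec-trans}

Here we prove Theorem \ref{thm-trans}. Let $\pi\colon Y\to X$ be as in that theorem, with tower \eqref{eq-tower}. We call an extension $p\colon W'\to W$ as in Lemma \ref{lem-bundle} \emph{elementary} if its group $A$ is isomorphic to a closed subgroup of $\T$.

\begin{definition}[Profinite deformations]
A \emph{profinite deformation} into an intermediate factor $W$ is a continuous map $F\colon\Zhat\times Y\to W$ such that $F(0,\cdot)=\pi_W$ and the restriction of $F$ to $\Z\times Y$ is admissible.
\end{definition}

Since $\Z$ is dense in $\Zhat$, such a map is a morphism from the compact nilspace $\D^1(\Zhat)\times Y$ to $W$. The theorem rests on two lifting results for an elementary extension $p\colon W'\to W$.

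\begin{proposition}[Lifting paths]\label{prop-path}
Let $(\alpha_t)_{t\in[0,1]}$ be a path in $\Theta(W)$ with $\alpha_0=\id$. Then there is a path $(\alpha'_t)$ in $\Theta(W')$ with $\alpha'_0=\id$ and $p\circ\alpha'_t=\alpha_t\circ p$.
\end{proposition}

\begin{proposition}[Lifting profinite deformations]\label{prop-prof}
Every profinite deformation $F$ into $W$ has the form $p\circ F'$ for a profinite deformation $F'$ into $W'$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-trans}, assuming these propositions]
Enumerate the characters of $V_j$, and let $A_l$ be the common kernel of the first $l$ of them. Then $Y^{(j)}$ is the inverse limit of the tower of elementary extensions $Y^{(j)}/A_{l+1}\to Y^{(j)}/A_l$, which starts at $Y^{(j-1)}$. By compactness, a map $\Sigma\to Y^{(j)}$ lies in $Y^{(j)}[\Sigma]$ as soon as each of its projections lies in $(Y^{(j)}/A_l)[\Sigma]$. So both propositions hold for $Y^{(j)}\to Y^{(j-1)}$, and hence for $Y\to Y^{(d)}$.

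Let $1\leq d\leq k$ and $v\in V_d$. We claim that there is $\alpha\in\Theta(Y)$ with
\begin{equation}\label{eq-claim}
\pi_{Y^{(d)}}\circ\alpha=\pi_{Y^{(d)}}+v.
\end{equation}
View $v$ as a homomorphism $\widehat{V_d}\to\T$. Composing it with the projection $\T\to\R/\Q$ and a $\Q$-linear section $\R/\Q\to\R$ gives a homomorphism $\lambda\colon\widehat{V_d}\to\R$. The points $v_t=t\lambda\bmod1$ form a path in $V_d$, and $v'=v-v_1$ has a rational value at every character. By composition, it suffices to prove the claim for $v_1$ and for $v'$.

For $v_1$, lift the path of translations $w\mapsto w+v_t$ from $Y^{(d)}$ to $Y$. For $v'$, note that $n\mapsto nv'$ extends continuously to $\Zhat$. By Lemma \ref{lem-bundle}, the map $(n,y)\mapsto\pi_{Y^{(d)}}(y)+nv'$ is a profinite deformation. Lift it to a profinite deformation $F$ into $Y$ and put $\alpha=F(1,\cdot)$. For any cube $c$ in $Y$, the map $(\omega,\omega')\mapsto F(\omega',c(\omega))$ is a cube, and it equals $\langle c,\alpha\circ c\rangle$. So $\alpha$ is a translation, and the claim follows.

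A translation satisfying \eqref{eq-claim} preserves $\pi$. If $y,y'$ have the same image in $Y^{(d-1)}$, we can choose $v$ so that $\alpha(y),y'$ have the same image in $Y^{(d)}$. Doing this for $d=1,\dots,k$ proves the theorem.
\end{proof}

\subsection{Lifting small perturbations}

Let $p\colon W'\to W$ be elementary of degree $d$, with group $A\leq\T$. We need two standard tools; compare \cite{acs,gmv2}.

Suppose that $q\colon\{0,1\}^{d+1}\to W'$ projects to a cube, and let $c$ be a cube of $W'$ with the same projection. The \emph{discrepancy}
$$\disc(q)\coloneqq\sum_\omega(-1)^{|\omega|}(q(\omega)-c(\omega))\in A$$
does not depend on $c$. It has closed graph, so it is uniformly continuous in $q$. It is invariant under permutations of the coordinates, changes sign under a reflection, and is additive under concatenation. For the last property, choose the two cubes $c$ to agree on the common face. A map $\{0,1\}^n\to W'$ that projects to a cube is itself a cube exactly when all of its $(d+1)$-dimensional faces have discrepancy zero.

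Next, there is a continuous map $\kappa(w',w)\in p^{-1}(w)$, defined whenever $w\in W$ is within some fixed distance of $p(w')$, with $\kappa(w',p(w'))=w'$. To construct it, use the Tietze theorem, averaging over $A$, and compactness to find a continuous map $\iota$ from $W'$ to the unit sphere of some $\C^n$ with $\iota(w'+a)=e(a)\iota(w')$. Let $\kappa(w',w)$ be the point of $p^{-1}(w)$ whose image under $\iota$ is nearest to $\iota(w')$. This point is unique when $w$ is close enough to $p(w')$.

\begin{proof}[Proof of Proposition \ref{prop-path}]
Let $\alpha\in\Theta(W)$ be uniformly close to the identity, and put $\beta(w')=\kappa(w',\alpha(p(w')))$. The function $\rho(c)=\disc\langle c,\beta\circ c\rangle$ on $C^d(W')$ is uniformly small, because $\langle c,c\rangle$ is a cube. If $A$ is finite, then $\rho=0$ and we set $g=0$. If $A=\T$, we regard $\rho$ as a small real-valued cocycle and let $g$ be its average, as in Proposition \ref{prop-facts}(iv).

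In both cases $\alpha'=\beta+g$ satisfies $\disc\langle c,\alpha'\circ c\rangle=0$ for all $c\in C^d(W')$. For a cube $c$ of any dimension, choose a cube $\langle c,c'\rangle$ that lifts $\langle p\circ c,\alpha\circ p\circ c\rangle$. Then $\alpha'\circ c-c'$ has alternating sum zero on all $d$-dimensional faces, so $\langle c,\alpha'\circ c\rangle$ is a cube. Thus $\alpha'$ is a translation lifting $\alpha$.

The map $\alpha\mapsto\alpha'$ is continuous and fixes the identity. Divide $[0,1]$ into short intervals $[t_i,t_{i+1}]$, and on each of them lift $\alpha_t\alpha_{t_i}^{-1}$ by this map and compose with the lift of $\alpha_{t_i}$ already found.
\end{proof}

\subsection{Profinite deformations and finite groups}

We now prove Proposition \ref{prop-prof} when $A$ is finite. An affine map from a shape to $\Z$ factors through a cube. So the admissible maps from $\Z$ to $W$ or $W'$ are the nilspace morphisms from $\D^1(\Z)$, and the admissible lifts of a given map $\Z\to W$ differ by the polynomials $\Z\to A$ of degree at most $d$. Let $A'$ be the finite group of such polynomials that vanish at $0$. It acts freely on the compact set
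$$E\coloneqq\{(y,w)\in Y\times(W')^\Z:\ w\text{ is admissible},\ p\circ w=F(\cdot,y),\ w(0)=\pi_{W'}(y)\}.$$
Let $E[\Sigma]$ consist of the maps $x\mapsto(f(x),\Phi(\cdot,x))$ into $E$ for which $f\in Y[\Sigma]$ and $\Phi\colon\Z\times\Sigma\to W'$ is admissible.

We check that $E\to Y$ is a finite cover. Given $f\in Y[\Sigma]$, Lemma \ref{lem-lift} provides an admissible lift $\Phi$ of $(n,x)\mapsto F(n,f(x))$. The function $\Phi(0,\cdot)-\pi_{W'}\circ f$ lies in $S[\Sigma]$, and subtracting it from every $\Phi(n,\cdot)$ preserves admissibility. So $E[\Sigma]\to Y[\Sigma]$ is onto. Its fibers are the orbits of the group of all $h\colon\Z\times\Sigma\to A$ such that $h(0,\cdot)=0$ and $h\circ\lambda\in S[\Sigma']$ for every affine $\lambda\colon\Sigma'\to\Z\times\Sigma$. The condition on $E[\{0,1\}^{k+1}]$ holds because $Y$ and $W'$ are $k$-step.

Since $Y$ is sated, there is a continuous admissible section $y\mapsto(y,F'(\cdot,y))$. The map $F'\colon\Z\times Y\to W'$ is continuous, lifts $F$, and has $F'(0,\cdot)=\pi_{W'}$. It is admissible, as one sees by composing the maps $\Phi$ with $x\mapsto(\ell(x),x)$ for $\ell\in\Z[\Sigma]$.

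It remains to extend $F'$ to $\Zhat\times Y$. If $N$ is sufficiently divisible, then $F(n+Nt,y)$ is close to $F(n,y)$, uniformly in $n,t\in\Z$ and $y\in Y$. Fix $n$ and $y$. The sequence
$$w(t)\coloneqq\kappa\big(F'(n,y),F(n+Nt,y)\big)$$
stays close to $F'(n,y)$, so its discrepancies are small, and they vanish because $A$ is finite. Hence $w$ and $t\mapsto F'(n+Nt,y)$ are admissible lifts of the same map, and they differ by an element of $A'$. Such an element has the form $\sum_{j=1}^da_j\binom tj$, so it vanishes on the multiples of $L=d!\,|A|$. Therefore $F'(n+NLt,y)=w(Lt)$ is uniformly close to $F'(n,y)$. So $n\mapsto F'(n,\cdot)\in C(Y,W')$ is uniformly continuous for the profinite topology, and it extends to $\Zhat$. \qed

\subsection{Profinite deformations and the circle}

The following lemma will be used again in Section \ref{sec-unbounded}.

\begin{lemma}[Periodic polynomials]\label{lem-periodic}
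If $P\colon\Z\to\T$ is a polynomial of degree at most $d$ with period $n$, then $n^dP$ is constant.
\end{lemma}

\begin{proof}
For $d\geq1$, the $(d-1)$-st difference of $P$ is affine and $n$-periodic, so its slope is killed by $n$. Thus $nP$ has degree at most $d-1$, and we iterate.
\end{proof}

We now prove Proposition \ref{prop-prof} when $A=\T$. By the finite case, it suffices to lift $F$ to a profinite deformation into $W''=W'/(\frac1M\Z/\Z)$ for some $M\geq1$.

We first lift a dilate of $F$. For sufficiently divisible $N\geq1$, the map $\beta(n,y)=\kappa(\pi_{W'}(y),F(Nn,y))$ is defined on $\Zhat\times Y$ and is uniformly close to the morphism $(n,y)\mapsto\pi_{W'}(y)$. So $c\mapsto\disc(\beta\circ c)$ is a small cocycle on $C^{d+1}(\D^1(\Zhat)\times Y)$. Subtracting its average from $\beta$ and using Proposition \ref{prop-facts}(iv), we get a continuous nilspace morphism
$$\Psi\colon\D^1(\Zhat)\times Y\to W',\qquad p(\Psi(n,y))=F(Nn,y).$$
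After subtracting the morphism $y\mapsto\Psi(0,y)-\pi_{W'}(y)$ into $\D^d(\T)$, we may assume that $\Psi(0,\cdot)=\pi_{W'}$.

We undo the dilation by interpolation. There are integers $M\geq1$ and $a_0,\dots,a_d$, with every $a_j$ divisible by $m^d$, such that
\begin{equation}\label{eq-lagrange}
MP(1)=\sum_{j=0}^da_jP(jN)
\end{equation}
for all polynomials $P\colon\Z\to\T$ of degree at most $d$. Indeed, clearing denominators in Lagrange's formula gives this identity for the integer polynomials $\binom ti$, $i\leq d$, and $P$ is a combination of these with coefficients in $\T$.

Given $(n,y)\in\Zhat\times Y$, use Lemma \ref{lem-lift} to choose an admissible lift $w\colon\Z\to W'$ of the morphism $t\mapsto F(tn,y)$. The points $\Psi(jn,y)$ and $w(jN)$ lie in the same fiber of $p$. Choose $u\in\T$ with
$$Mu=\sum_{j=0}^da_j\big(\Psi(jn,y)-w(jN)\big),$$
and let $F''(n,y)$ be the image of $w(1)+u$ in $W''$. This does not depend on $u$. Nor does it depend on $w$: if $w$ is replaced by $w+P$, then \eqref{eq-lagrange} allows us to replace $u$ by $u-P(1)$. The graph of $F''$ is a continuous image of the compact set of all tuples $(n,y,w,u)$ as above, so $F''$ is continuous. It lifts $F$, and taking $w$ constant shows that $F''(0,\cdot)=\pi_{W''}$.

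Finally we check admissibility. Let $\Sigma=B\times\{0,1\}^r$, $\ell\in\Z[\Sigma]$, and $f\in Y[\Sigma]$. Let $\Phi\colon\Z\times\Sigma\to W'$ be an admissible lift of $(n,x)\mapsto F(n,f(x))$, and put
$$P_j(n,x)\coloneqq\Psi(jn,f(x))-\Phi(jNn,x)\in\T.$$
Both terms send affine cubes in $\Z\times\Sigma$ to cubes of $W'$, so $P_j$ sends them to cubes of $\D^d(\T)$. In particular, for $x=(b,\omega)$, the map $t\mapsto P_j(n,(tb,\omega))$ is an $m$-periodic polynomial of degree at most $d$. By Lemma \ref{lem-periodic}, $a_jP_j(n,(b,\omega))$ does not depend on $b$. Neither does $\ell(b,\omega)$. Hence $\sum_ja_jP_j(\ell(x),x)$ is a function of $\omega$ alone, and it lies in $C^r(\D^d(\T))$. This group is divisible, so
$$\sum_ja_jP_j(\ell(x),x)=Mu(\omega)\quad\text{for some }u\in C^r(\D^d(\T))=S[\{0,1\}^r].$$
The map $x\mapsto\Phi(\ell(x),x)+u(\omega)$ therefore lies in $W'[\Sigma]$. Taking $w(t)=\Phi(t\ell(x),x)$ in the definition of $F''$, we see that its image in $W''$ is $x\mapsto F''(\ell(x),f(x))$. So $F''$ is a profinite deformation. \qed

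\section{Constructing the double coset system}\label{sec-coset}

We can now prove Theorem \ref{thm-main}. By Theorem \ref{thm-cs} we may assume that the system $X$ is a model. Let $\pi\colon Y\to X$ be a sated extension, and put
$$G\coloneqq\Theta(Y),\qquad K\coloneqq\{\alpha\in G:\pi\circ\alpha=\pi\},\qquad\phi(\gamma)\coloneqq T^\gamma.$$
By Proposition \ref{prop-facts}(iii), $G$ is a Polish group with a filtration of degree $k$, and it preserves the measure of $Y$. Theorem \ref{thm-trans}, applied to the map from $Y$ to a point, shows that $G$ is transitive on $Y$. If $\Lambda$ is the stabilizer of a point, then $G/\Lambda\to Y$ is a homeomorphism by the theorem of Effros \cite{effros}. So $Y$ is a translational system, and it is ergodic of order $k$ because it is a model.

The subgroup $K$ is closed, and it is normalized by $\phi(\Gamma)$ because $\pi$ is equivariant. By Theorem \ref{thm-trans}, the orbits of $K$ are the fibers of $\pi$. Thus $\pi$ induces a continuous bijection $K\backslash G/\Lambda\to X$, which is a homeomorphism by compactness. It preserves the measures and the actions. This proves Theorem \ref{thm-main}, and with it Corollary \ref{cor-all}. \qed

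\section{Polynomials on double coset systems}\label{sec-rigid}

The rest of the paper concerns the counterexamples, and $\Gamma$ is again arbitrary. The group $G$ in Definition \ref{def-systems} need not be locally compact, and it need not preserve the Host--Kra factors. This section collects what can be said about it in spite of this. An action is called ergodic if every measurable set that is invariant up to null sets under each group element is null or conull.

\begin{lemma}[Transitive nilpotent actions]\label{lem-unique}
Let a nilpotent Polish group $G$ act continuously and transitively on a compact space $Y$, preserving a probability measure $\mu$.
\begin{itemize}
\item[(i)] $\mu$ is the only invariant probability measure. It is ergodic and has full support.
\item[(ii)] If $f\colon Y\to\T$ is measurable and $f\circ g-f$ is almost everywhere constant for each $g\in G$, then $f$ agrees almost everywhere with a continuous function.
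\end{itemize}
\end{lemma}

\begin{proof}
We induct on the nilpotency class $s$, the case $s=0$ being trivial. The last non-trivial term $G_s$ of the lower central series is central. By Effros' theorem, every point near a given $y$ has the form $gy$ with $g$ near the identity. Then $zgy=gzy$ is near $zy$, uniformly for $z\in G_s$. So $G_s$ acts equicontinuously, and its closure $C$ in the homeomorphism group of $Y$ is a compact abelian group commuting with $G$. The group $G/\overline{G_s}$ has smaller class and acts continuously and transitively on $Y/C$.

A $G$-invariant measure is $C$-invariant, so it is determined by its image on $Y/C$. This gives uniqueness, and hence ergodicity. The support is invariant, so it is all of $Y$. In (ii), the constant $f\circ g-f$ is a homomorphism in $g$. If $s\geq2$, then $f$ is invariant under $G_s$ and hence under $C$, so it descends to $Y/C$. If $s=1$, then $C$ is transitive and $e(f)$ is an eigenfunction of $C$, hence a multiple of a character.
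\end{proof}

An open subgroup of $G$ has open orbits on $Y$. There are finitely many of them, each is compact, and the lemma applies to each.

\begin{lemma}[An ergodic subgroup]\label{lem-H}
If $K\backslash G/\Lambda$ is an ergodic double coset system of finite degree, then the group $H=K\phi(\Gamma)$ acts ergodically on $G/\Lambda$.
\end{lemma}

\begin{proof}
Disintegrate the measure over $K\backslash G/\Lambda$. The fibers are compact $K$-orbits. Let $K_0$ be a countable dense subgroup of $K$. Almost every fiber measure is $K_0$-invariant. Every $K_0$-invariant measure is $K$-invariant, so by Lemma \ref{lem-unique} these fiber measures are ergodic for $K_0$. An $H$-invariant function therefore descends to $K\backslash G/\Lambda$, where it is $\Gamma$-invariant and hence constant.
\end{proof}

Suppose a group $L$ acts on a probability space $Y$ by measure-preserving maps. Write $\partial_gf=f\circ g-f$. Let $\Poly_{\leq d}(L)$ be the group of measurable $f\colon Y\to\T$, modulo null sets, such that $\partial_{g_0}\cdots\partial_{g_d}f=0$ for all $g_i\in L$. It is invariant under $L$. We call its elements \emph{$L$-polynomials}.

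\begin{lemma}[Changing the acting group]\label{lem-poly}
Let $L$ be nilpotent, let $H\leq L$ act ergodically, and let $d\geq0$. There is $d'$ for which the following hold.
\begin{itemize}
\item[(i)] $\Poly_{\leq d}(H)\subset\Poly_{\leq d'}(L)$.
\item[(ii)] Let $(u_g)_{g\in L}$ be measurable $\T$-valued functions with $u_{gg'}=u_g\circ g'+u_{g'}$. If $u_h\in\Poly_{\leq d}(H)$ for all $h\in H$, then $u_g\in\Poly_{\leq d'}(L)$ for all $g\in L$.
\item[(iii)] Every element of $\Poly_{\leq d}(L)$ that is close enough to $0$ in measure is constant.
\end{itemize}
\end{lemma}

\begin{proof}
The products of $H$ with the terms of the upper central series form a finite chain from $H$ to $L$, each normal in the next. So in (i) and (ii) we may assume that $H$ is normal in $L$. Then $L$ preserves each $\Poly_{\leq j}(H)$.

For $f\in\Poly_{\leq j}(H)$ with $j\geq1$, the function $\partial_{h_1}\cdots\partial_{h_j}f$ is constant by ergodicity, and it is a homomorphism in each $h_i\in H$. This embeds $\Poly_{\leq j}(H)/\Poly_{\leq j-1}(H)$ in $\mathrm{Hom}((H^{\mathrm{ab}})^{\otimes j},\T)$, and the action of $L$ corresponds to conjugation on $H$. Since $L$ is nilpotent, $H^{\mathrm{ab}}$ has a finite invariant filtration on whose successive quotients $L$ acts trivially. This property passes to tensor powers, duals, submodules, and extensions, and so to $\Poly_{\leq d}(H)$. This proves (i).

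In (ii), expanding $u_{gh}=u_{(ghg^{-1})g}$ gives $\partial_hu_g=u_{ghg^{-1}}\circ g-u_h$ for $h\in H$. So $u_g\in\Poly_{\leq d+1}(H)$, and (i) applies.

Part (iii) is proved as in \cite[Lemma C.1]{btz}. If $\|e(f)-1\|_2\leq\eps$, then $\|e(\partial_gf)-1\|_2\leq2\eps$ for every $g$. By induction on $d$, each $\partial_gf$ is a constant when $\eps$ is small. These constants form a subgroup of $\T$ close to $0$, so they vanish.
\end{proof}

In the setting of Lemma \ref{lem-H}, the action of $G$ on measurable functions is continuous in measure. It follows from (iii) that
\begin{equation}\label{eq-open}
\{g\in G:\partial_gf\text{ is constant}\}\text{ is an open subgroup, for every $G$-polynomial $f$.}
\end{equation}

\section{Groups of unbounded torsion}\label{sec-unbounded}

This section contains the proof of Theorem \ref{thm-unbounded}. If $\Gamma$ contains a Pr\"ufer group $\Q_p/\Z_p$, then that subgroup is divisible and hence a direct summand.

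Otherwise $\Gamma_\tor$ is reduced, and we claim that $\Gamma$ has cyclic direct summands of arbitrarily large prime power order. We use standard facts from \cite[Chapters V--VI]{fuchs}. Each primary component of $\Gamma_\tor$ has a basic subgroup, which is a pure direct sum of cyclic groups with divisible quotient. Pure subgroups of bounded exponent are direct summands. So the cyclic summands of the basic subgroups are summands of $\Gamma$. If their orders were bounded, each basic subgroup would have a divisible complement, necessarily trivial, and $\Gamma_\tor$ would have bounded exponent.

We treat the two cases in turn. In each, an open subgroup of $G$ turns out to be too rigid to have open orbits.

\subsection{Large cyclic summands}\label{sec-cyclic}

Splitting off cyclic summands one after another, we find elements $e_j\in\Gamma$ of order $N_j$, a power of a prime $p_j$, and homomorphisms $x_j\colon\Gamma\to\Z/N_j\Z$ with $x_i(e_j)=1_{i=j}$. Put $M_n=N_n^n$. We can arrange that $N_1\geq4$ and $N_j\geq4M_n^2$ for $n<j$. Let $q_j=p_j$ if $p_j$ is odd and $q_j=4$ if $p_j=2$. The set
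$$A_j\coloneqq\{z^2/q_j:z\in\Z\}\subset\T$$
has at least two elements, and $A_j+c\subset A_j$ only for $c=0$.

For $n<j$, the growth condition ensures that $\gcd(M_n,N_j)$ divides $N_j/q_j$. So there are integers $c_{n,j}$ with $M_nc_{n,j}\equiv N_j/q_j\pmod{N_j}$. Fix a non-principal ultrafilter $\mathcal U$ on $\N$ and define polynomials $Q_n\colon\Gamma\to\T$ of degree at most $2$ by
$$Q_n(\gamma)\coloneqq\lim_{J\to\mathcal U}\sum_{n<j\leq J}\frac{c_{n,j}\,x_j(\gamma)^2}{N_j}.$$
Then $M_{n-1}Q_{n-1}-M_nQ_n=x_n^2/q_n$ for $n\geq2$.

Let $X$ be the orbit closure of $(Q_n)_{n\geq1}$ in $(\T^\N)^\Gamma$ under the shift, with any ergodic invariant measure. We write $Q_n$ also for the $n$-th coordinate function at $0\in\Gamma$. These functions are polynomials of degree at most $2$ and their shifts separate points, so $X$ has order $2$. Put $S_n=M_nQ_n$ and $R_n=S_{n-1}-S_n$. Along every orbit in $X$, the function $R_n$ has the form $\gamma\mapsto(x_n(\gamma)+z)^2/q_n$, since the set of such functions is finite and shift-invariant. So $R_n$ is invariant under $e_j$ for $j\neq n$, and it maps each orbit of $e_n$ onto $A_n$.

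\begin{proposition}\label{prop-cyclic}
$X$ is not a factor of an ergodic double coset $\Gamma$-system of finite degree.
\end{proposition}

\begin{proof}
Suppose it is a factor of $K\backslash G/\Lambda$, and pull all functions back to $Y=G/\Lambda$. The $Q_n$ lie in $\Poly_{\leq2}(K\phi(\Gamma))$. By Lemmas \ref{lem-H} and \ref{lem-poly}, there is $d\geq1$ with $Q_n\circ g\in\Poly_{\leq d}(G)$ for all $n$ and all $g\in G$. Since $\phi(e_n)^{N_n}=1$, Lemma \ref{lem-periodic} shows that
\begin{equation}\label{eq-inv}
S_n\circ g=N_n^n\,Q_n\circ g\text{ is invariant under }e_n\text{, for all }n\geq d\text{ and }g\in G.
\end{equation}

Let $G_0$ be the subgroup of those $g$ for which $\partial_gS_d$ is constant. It is open by \eqref{eq-open}. Fix $g\in G_0$, let $n>d$, and suppose that $\partial_gS_{n-1}$ is constant. By \eqref{eq-inv}, the function
$$c\coloneqq R_n\circ g-R_n=\partial_gS_{n-1}-\partial_gS_n$$
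is invariant under $e_n$. On almost every orbit of $e_n$, the function $R_n$ takes all values in $A_n$, while $R_n\circ g$ takes values in $A_n$. Hence $A_n+c\subset A_n$, and $c=0$ almost everywhere. It follows that $\partial_gS_n$ is constant as well. By induction, $R_n$ is $G_0$-invariant for every $n>d$.

By Lemma \ref{lem-unique}, applied to the orbits of $G_0$, the $G_0$-invariant sets form a finite algebra modulo null sets. But the algebras generated by $R_{d+1},\dots,R_n$ increase strictly with $n$, because $R_n$ is the only one of these functions that is not invariant under $e_n$. This is a contradiction.
\end{proof}

\subsection{A Pr\"ufer summand}

Suppose that $D=\Q_p/\Z_p$ is a direct summand of $\Gamma$. We construct a $D$-system from a $p$-adic Heisenberg flow, and let $\Gamma$ act through its projection to $D$.

Embed $\OO=\Z[1/p]$ diagonally as a lattice in $\A=\R\times\Q_p$. The compact group $U=\A/\OO$ has no $p$-torsion, and contains $\Q_p$ as a dense subgroup. It is the inverse limit of the circles $U_l=U/p^l\Z_p\cong\R/p^l\Z$, $l\geq0$, and its characters are the maps $u\mapsto\alpha u\in U_0$ with $\alpha\in\OO$. Note that $D\subset U_0$. For a ring $R$, let $N(R)$ be $R^3$ with the product
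$$(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy').$$
Fix an irrational $a\in p\Z_p$, and consider the one-parameter subgroup $n(t)=(t,at,at^2/2)$ of $N(\Q_p)$. It acts on $\tilde X=N(\A)/N(\OO)$, which is a principal $U$-bundle over $U^2$.

This flow is ergodic for Haar measure. On $U^2$ this holds because $\alpha+\beta a\neq0$ for non-zero $(\alpha,\beta)\in\OO^2$. If a non-zero invariant function transformed under $U$ by a non-trivial character $\psi$, then its translates by $(0,y,0)$, $y\in\Q_p$, would be eigenfunctions with uncountably many distinct eigenvalues $t\mapsto\psi(\pm ty)$, which is impossible. So the dense subgroup $\OO\subset\Q_p$ also acts ergodically. This action has order $2$ by Lemma \ref{lem-cont}(i), since the Host--Kra cubes of $N(\A)$ make $\tilde X$ a compact $2$-step nilspace on which $N(\A)$ acts by translations. Therefore
$$X\coloneqq n(\Z_p)\backslash\tilde X$$
is an ergodic $D$-system of order $2$. The groups $U$ and $N(\R)$ act on $X$ and commute with $D$. The action of $U$ is free, with quotient the group $Z=U^2/\{(t,at):t\in\Z_p\}$. We write $\bar x\in Z$ for the image of $x\in X$.

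We also need some quotients of $X$ on which $D$ does not act. Let $K_l=n(\Z_p)\{(0,y,z):y,z\in p^l\Z_p\}$, a compact open subgroup of $N(\Q_p)$, and let $x_l$ denote the image of $x$ in $X_l=K_l\backslash\tilde X$. Then $X_l$ is a principal $U_l$-bundle over a quotient $Z_l$ of $Z$. Since $\OO$ is dense in $\Q_p$, the group $\R^2$ maps onto $Z_l$, which is a $2$-torus. We identify the kernel of $Z\to Z_0$ with $\Z_p$ by $\tau\mapsto(0,\tau)$.

Let $d\in D$ be represented by $t\in\Q_p$, and let $\nu\in N(\R)$ have the same image in $Z_l$ as $n(t)$. We claim that
\begin{equation}\label{eq-v}
(T^dx)_l=\nu x_l+v(\bar x),
\end{equation}
where $v\colon Z\to U_l$ is a continuous homomorphism plus a constant, and that for $l=0$
\begin{equation}\label{eq-v0}
v(\bar x+\tau)-v(\bar x)=\tau d\qquad(\tau\in\Z_p).
\end{equation}
To see this, write $\nu^{-1}n(t)=\kappa\zeta\lambda$ with $\kappa\in K_l$, $\zeta$ central, and $\lambda\in N(\OO)$. For $w\in N(\A)$, the cosets $\lambda wN(\OO)$ and $wN(\OO)$ differ by the central element $\lambda_1w_2-\lambda_2w_1$. So \eqref{eq-v} holds with $v=\zeta+\lambda_1w_2-\lambda_2w_1$. Comparing $p$-adic components gives $\lambda_2-a\lambda_1\in p^l\Z_p$, so that $v$ is well defined on $Z$, and $\lambda_1\equiv t\pmod{\Z_p}$, which yields \eqref{eq-v0}.

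\begin{proposition}\label{prop-prufer}
$X$ is not a factor of an ergodic double coset $\Gamma$-system of finite degree.
\end{proposition}

\begin{proof}
Suppose it is a factor of $K\backslash G/\Lambda$. Put $Y=G/\Lambda$ and $H=K\phi(\Gamma)$. Let $\pi\colon Y\to X$ be the factor map, and let $\pi_l$, $\bar\pi$, $\bar\pi_l$ be its projections to $X_l$, $Z$, $Z_l$. For each $h\in H$ we have $\pi\circ h=T^d\circ\pi$ for some $d\in D$. By Lemmas \ref{lem-H} and \ref{lem-poly}, the composition of $\bar\pi$ with any character of $Z$ is a $G$-polynomial. We will also use the following fact:
\begin{equation}\label{eq-div}
\text{a $G$-polynomial of finite order is invariant under every conjugate of $\phi(D)$.}
\end{equation}
Indeed, along almost every orbit it gives a polynomial of finite order on the divisible group $D$. If its degree were positive, its leading multilinear form would be non-zero and of finite order, which divisibility forbids.

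\emph{Step 1: an open subgroup acts on $X_0$ through $N(\R)$.} Let $L_l$ be the group of $g\in G$ for which $\bar\pi_l\circ g-\bar\pi_l$ is constant. It contains $H$, and it is open by \eqref{eq-open}. Let $\tilde L_l$ be the nilpotent group of pairs $(g,\nu)\in L_l\times N(\R)$ such that this constant is the image of $\nu$ in $Z_l$. It acts on $Y$ through its projection onto $L_l$. The functions
$$u^l_{g,\nu}\coloneqq\pi_l\circ g-\nu\pi_l\colon Y\to U_l$$
satisfy the identity in Lemma \ref{lem-poly}(ii). For $g\in H$ they lie in $\Poly_{\leq1}(H)$, by \eqref{eq-v}. By parts (ii) and (i) of that lemma, they are all $G$-polynomials, of degree bounded for each $l$.

If $g$ is close to the identity, we can choose $\nu$ close to the identity with $(g,\nu)\in\tilde L_0$. Then $u^0_{g,\nu}$ is small in measure, and hence constant by Lemma \ref{lem-poly}(iii). This constant can be absorbed into the central coordinate of $\nu$. Thus the subgroup
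$$G_0\coloneqq\{g\in G:\pi_0\circ g=\nu\pi_0\text{ for some }\nu\in N(\R)\}$$
is open.

\emph{Step 2: this subgroup acts on $Z$ through $\R^2$.} Fix $g\in G_0$ and a corresponding $\nu$. Put $\pi'=\nu^{-1}\circ\pi\circ g$ and $\phi'(d)=g^{-1}\phi(d)g$. Then $\pi'\circ\phi'(d)=T^d\circ\pi'$ for $d\in D$, and $\pi'_0=\pi_0$. In particular $\tau\coloneqq\bar\pi'-\bar\pi$ takes values in $\Z_p$. We show that $\tau=0$.

For each character $\chi$ of $Z$, the $G$-polynomial $\chi\circ\tau$ has finite order. By \eqref{eq-div}, $\tau$ is invariant under $\phi'(D)$, and so $\bar\pi\circ\phi'(d)=\bar\pi\circ\phi(d)$. We can therefore define
$$w_d\coloneqq\pi\circ\phi'(d)-\pi\circ\phi(d)\colon Y\to U.$$
Its image in $U_l$ is $u^l_{\phi'(d),\nu_d}-u^l_{\phi(d),\nu_d}$ for a suitable $\nu_d$, so it is a $G$-polynomial. Since $\pi'_0=\pi_0$, its image in $U_0$ is $(T^d\pi')_0-(T^d\pi)_0$, which equals $\tau d$ by \eqref{eq-v} and \eqref{eq-v0}. This has finite order, and $U_l\to U_0$ has finite kernel, so the image of $w_d$ in every $U_l$ has finite order. By \eqref{eq-div}, $w_d$ is invariant under $\phi'(D)$. Consequently
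$$w_{d+d'}=w_d\circ\phi'(d')+w_{d'}=w_d+w_{d'}.$$
For almost every $y$, the map $d\mapsto w_d(y)$ is thus a homomorphism from the $p$-group $D$ to $U$. It vanishes, because $U$ has no $p$-torsion. Hence $\tau d=0$ for all $d\in\Q_p/\Z_p$, and $\tau=0$.

\emph{Step 3: the contradiction.} By Step 2, for each $g\in G_0$ the function $\bar\pi\circ g-\bar\pi$ is a constant in the image $Z_\R$ of $\R^2$ in $Z$. By Lemma \ref{lem-unique}, on each of the finitely many orbits of $G_0$ the map $\bar\pi$ has a continuous version, for which these identities hold everywhere. So $\bar\pi$ takes values almost surely in finitely many cosets of $Z_\R$. However, $(x,y)\mapsto y-ax$ maps $Z/Z_\R$ onto the uncountable group $\Q_p/(\OO+a\OO)$. The $\sigma$-compact subgroup $Z_\R$ therefore has infinite index and is null, whereas $\bar\pi$ has the Haar distribution.
\end{proof}

Propositions \ref{prop-cyclic} and \ref{prop-prufer} prove Theorem \ref{thm-unbounded}.

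\section{A system that is not an inverse limit of translational systems}\label{sec-limit}

To prove Theorem \ref{thm-limit}, we encode the quadratic polynomials of Section \ref{sec-cyclic} as derivatives of one cubic. Let $\Gamma=\Z^\omega\oplus\Gamma_1$ with $\Gamma_1=\bigoplus_p\Z/p\Z$. Carry out the construction of Section \ref{sec-cyclic} with coordinate summands of $\Gamma_1$, so that the $Q_n$ depend only on the $\Gamma_1$ coordinate. Define
$$P(t,\gamma)\coloneqq\sum_nt_nQ_n(\gamma)\qquad(t\in\Z^\omega,\ \gamma\in\Gamma_1).$$
Let $X$ be the orbit closure of $P$ in $\T^\Gamma$, with an ergodic invariant measure, and write $P$ also for the coordinate function at $0$. It is a polynomial of degree at most $3$ whose shifts separate points, so $X$ has order $3$. Taking derivatives along the generators of $\Z^\omega$ maps $X$ onto a system to which Proposition \ref{prop-cyclic} applies.

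In an inverse limit of ergodic systems, every polynomial is measurable with respect to one of the terms \cite[Appendix A]{jst}. So if $X$ is a factor of such a limit, it is a factor of one term. Part (i) now follows from Proposition \ref{prop-cyclic}.

Suppose that $X$, as a $\Z^\omega$-system, is an inverse limit of translational systems of finite degree. For the same reason, $X$ is isomorphic to one term $G/\Lambda$. The kernel of the surjection $\Z^\omega\to\Gamma$ acts trivially almost everywhere on $G/\Lambda$, and hence everywhere. Dividing $G$ by the closed normal subgroup of elements that act trivially, we exhibit $X$ as a translational $\Gamma$-system of finite degree. This contradicts (i), and proves (ii). \qed

\begin{remark}\label{rem-ajs}
It is asked in \cite[\S1]{ajs} whether each minimal component of a translational $\Z^\omega$-system is the orbit of a closed subgroup. The answer is no. Let $\mathcal P$ be the compact group of polynomials $\Z^\omega\to\T$ of degree at most $3$. The space $X$ above is a minimal component of $\mathcal P=G/\Z^\omega$, where $G=\mathcal P\rtimes\Z^\omega$ is nilpotent. It is uniquely ergodic, by the theorem of \cite{ajs} that minimal systems of finite order are. If $X$ were the orbit of a subgroup, then its setwise stabilizer in $G$ would be a closed nilpotent group, containing $\Z^\omega$ and transitive on $X$. By amenability this group would preserve a measure, necessarily the given one, contradicting Theorem \ref{thm-limit}(ii).
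\end{remark}

\appendix

\section{Compact nilspaces}\label{app-nil}

We refer to \cite{acs,candela1,candela2} for the definitions of nilspaces, their cube sets $C^n(X)$, and morphisms. For $c,c'\colon\{0,1\}^n\to X$, the map $\langle c,c'\rangle$ on $\{0,1\}^{n+1}$ equals $c$ where the last coordinate is $0$ and $c'$ where it is $1$. For an abelian group $A$, the cubes of $\D^d(A)$ are the maps $\omega\mapsto\sum_{|I|\leq d}a_I\prod_{i\in I}\omega_i$. Equivalently, they are the maps with alternating sum zero on every $(d+1)$-dimensional face.

A continuous morphism $W'\to W$ of compact nilspaces is an \emph{extension of degree $d$} by a compact abelian group $A$ if its fibers are the orbits of a free continuous action of $A$, each map $C^n(W')\to C^n(W)$ is onto, and the fibers of these maps are the orbits of $C^n(\D^d(A))$. For a closed subgroup $A_1\leq A$, the quotient $W'/A_1$ with the projected cubes is a compact nilspace, and both $W'\to W'/A_1$ and $W'/A_1\to W$ are extensions of degree $d$.

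\begin{proposition}\label{prop-facts}
Let $X,Y$ be compact $k$-step nilspaces.
\begin{itemize}
\item[(i)] There are canonical factors $X=X_k\to\dots\to X_0=\mathrm{pt}$, with $X_i\to X_{i-1}$ an extension of degree $i$ by a compact abelian group $U_i(X)$. A continuous morphism $Y\to X$ induces morphisms $Y_i\to X_i$ that are equivariant for continuous homomorphisms $U_i(Y)\to U_i(X)$. It is a \emph{fibration} if these homomorphisms are onto. An inverse limit of a sequence of fibrations is a compact $k$-step nilspace, and its projections are fibrations.
\item[(ii)] Each $C^n(X)$ has a Haar measure of full support, and fibrations preserve these measures. Under $c\mapsto c(0)$, the Haar measure disintegrates into probability measures $\mu^n_x$ that are weakly continuous in $x\in X$.
\item[(iii)] A \emph{translation} is a continuous map $\alpha\colon X\to X$ such that $\langle c,\alpha\circ c\rangle$ is a cube for every cube $c$. A translation descends to each $X_i$ and commutes there with $U_i(X)$. It is a homeomorphism and preserves Haar measure. With the uniform topology, the translations form a Polish group $\Theta(X)$ with a filtration of degree $k$.
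\item[(iv)] Let $n\geq1$, and let $\rho\colon C^n(X)\to\R$ be a continuous \emph{cocycle}: it is invariant under permutations of the coordinates, changes sign when a coordinate is reflected, and satisfies $\rho\langle c,c'\rangle+\rho\langle c',c''\rangle=\rho\langle c,c''\rangle$. Then its \emph{average} $g(x)=\int\rho\,d\mu^n_x$ is continuous, and $\rho(c)=\sum_\omega(-1)^{|\omega|}g(c(\omega))$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i) see \cite[\S\S3.2--3.3]{candela1} and \cite[\S\S2.1, 2.7]{candela2}. For (ii) see \cite[\S2.2]{candela2}, and for (iii) see \cite[\S3.2.4]{candela1} and \cite[\S2.9]{candela2}. Part (iv) is the averaging argument of \cite{acs} showing that small cocycles are coboundaries; see \cite[\S2.5]{candela2}, and also \cite[\S5]{gmv2}.
\end{proof}

We now construct the tower \eqref{eq-tower}, which is the relative structure theorem of \cite{gmv1}. Given a fibration $Y\to X$, let $Y^{(d)}\subset Y_d\times X$ be the set of pairs with the same image in $X_d$, with the induced cubes. Let $V_d$ be the kernel of $U_d(Y)\to U_d(X)$, acting on the first coordinate. Then $Y^{(0)}=X$ and $Y^{(k)}=Y$.

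Given a cube $(c,c')$ of $Y^{(d-1)}$, lift $c$ to a cube of $Y_d$. Its image in $X_d$ differs from that of $c'$ by a cube of $\D^d(U_d(X))$, which we can lift to $\D^d(U_d(Y))$ and subtract. So cubes lift to $Y^{(d)}$, and the lifts form an orbit of $C^n(\D^d(V_d))$. Thus $Y^{(d)}\to Y^{(d-1)}$ is an extension of degree $d$. If $\Gamma$ acts on $Y$ and $X$ by translations and the fibration is equivariant, then by (iii) $\Gamma$ acts on $Y^{(d)}$ and commutes with $V_d$.

\section{Models for Host--Kra factors}\label{app-hk}

We use the following facts about the Host--Kra measures $\mu^{[n]}$ of an ergodic system; see \cite{hk,hk-book} and \cite[Appendix A]{btz}. They are preserved by factor maps, and the marginal at any two distinct vertices is $\mu\times\mu$. They are iterated limits of averages of the laws of $(T^{\omega\cdot\gamma}x)_\omega$, $\gamma\in\Gamma^n$. So for a continuous action on a compact space, $\mu^{[n]}$ is supported on the set $X[\{0,1\}^n]$ of \eqref{eq-dyn}. Polynomials of degree at most $k$ are measurable with respect to $\ZZ^k(X)$, and so are the \emph{dual functions}
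$$x\mapsto\mathbb E\Big(\prod_{\omega\neq0}f_\omega(c(\omega))\ \Big|\ c(0)=x\Big),\qquad f_\omega\in L^\infty(X),$$
where $c$ has law $\mu^{[k+1]}$. On a system of order $k$, the seminorm $U^{k+1}$ is a norm.

\begin{definition}[Models]\label{def-model}
A \emph{model of order $k$} is a compact $k$-step nilspace $X$ with an action of $\Gamma$ by translations, ergodic for Haar measure, such that $\mu^{[n]}$ is the Haar measure of $C^n(X)$ for every $n$. An \emph{extension of models} is a continuous equivariant fibration.
\end{definition}

\begin{theorem}[{Candela--Szegedy, \cite[Theorem 5.11]{cs}}]\label{thm-cs}
Every ergodic $\Gamma$-system of order $k$ is isomorphic to a model of order $k$.
\end{theorem}

The remaining two lemmas are of a standard kind (compare \cite{cgss-fp} and \cite[\S2]{ajs}). We prove them in the form that we need.

\begin{lemma}[Automatic continuity]\label{lem-cont}
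Let $E$ be a compact space, and let $\mathcal C\subset E^{\{0,1\}^{k+1}}$ be a closed set whose elements are determined by their values at the non-zero vertices. Let $X$ be an ergodic system, and let $s\colon X\to E$ be measurable with $s\circ c\in\mathcal C$ for $\mu^{[k+1]}$-almost every $c$.
\begin{itemize}
\item[(i)] The map $s$ is measurable with respect to $\ZZ^k(X)$. In particular, a model of order $k$ is a system of order $k$.
\item[(ii)] If $X$ is a model, then $s$ agrees almost everywhere with a continuous map.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi\in C(E)$. By the Tietze theorem, there is a continuous function $\varphi^*$ of $2^{k+1}-1$ variables in $E$ such that $\varphi(q(0))=\varphi^*((q(\omega))_{\omega\neq0})$ for $q\in\mathcal C$. Approximate $\varphi^*$ uniformly by sums of product functions, substitute $q=s\circ c$, and condition on $c(0)$. This shows that $\varphi\circ s$ is an $L^\infty$ limit of sums of dual functions, which proves (i).

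On a model, a dual function is given by $x\mapsto\int\prod_{\omega\neq0}f_\omega(c(\omega))\,d\mu^{k+1}_x(c)$. This is continuous when the $f_\omega$ are. The marginal of $\mu^{k+1}_x$ at each $\omega\neq0$ is $\mu$ for almost every $x$, and hence for every $x$ by continuity. So approximating the $f_\omega$ in $L^1$ by uniformly bounded continuous functions approximates the dual function uniformly. Thus each $\varphi\circ s$ has a continuous version. Embedding $E$ in $[0,1]^\N$ gives (ii).
\end{proof}

\begin{lemma}[Properties of models]\label{lem-models}
A model $X$ is minimal and distal, and $X[\{0,1\}^n]=C^n(X)$ for all $n$. A measurable factor map between models of order $k$ agrees almost everywhere with an extension of models. The inverse limit of a sequence of extensions of models of order $k$ is a model of order $k$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-facts}(iii), $X$ is a tower of compact group extensions, so it is distal. It has an ergodic measure of full support, hence a dense orbit, so it is minimal. We have $X[\{0,1\}^n]\subset C^n(X)$ because $\Gamma$ acts by translations. The reverse inclusion holds because $C^n(X)$ is the support of $\mu^{[n]}$.

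A factor map $\pi\colon Y\to X$ has a continuous version, by Lemma \ref{lem-cont} with $\mathcal C=C^{k+1}(X)$. By full support, this version is equivariant and preserves cubes. Suppose that a non-trivial character $\xi$ of $U_i(X)$ vanishes on the image of $U_i(Y)$. Choose a non-zero continuous function $f$ on $X_i$ with $f(x+u)=e(\xi(u))f(x)$. The Haar measure of $C^i(X_i)$ is invariant under the action of $U_i(X)$ at a single vertex, so $\|f\|_{U^i}=0$. But the pullback of $f$ to $Y$ is a non-zero function on $Y_{i-1}$, which has order $i-1$. This contradiction shows that $\pi$ is a fibration.

An inverse limit of models is an ergodic system, and by Proposition \ref{prop-facts}(i) it is a compact $k$-step nilspace on which $\Gamma$ acts by translations. Its Host--Kra measures and its Haar measures on cubes have the same image in every term, so they agree.
\end{proof}

\end{document}
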